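# Sum-rank codes from supersingular Drinfeld modules: the sharp stable range, arbitrary curves, and full-radius decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannoni, Micheli and Papikian construct sum-rank codes from morphisms of supersingular Drinfeld $\mathbb F_q[T]$-modules of rank $r$ in a characteristic of degree $d$. Their dimension formula requires the degree bound to be at least $r^2(r-1)(d-1)/2$. We prove a duality formula valid for every degree bound and over every curve with a rational point. It lowers the threshold to the optimal value $(r-1)(d-1)-1$, which proves a conjecture of Micheli and Papikian in all ranks. We then decode all these codes up to half their designed distance. The same decoder removes the genus penalty from the decoding radius of a class of linearized algebraic geometry codes. Finally, for every field and every square block size $r\ge2$, we obtain nonlinear codes strictly above the Tsfasman–Vlăduţ–Zink line.

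## 1. Introduction

### 1.1. Setting

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_q$, with function field $F$ and a rational place $\infty$. Let $A$ be the ring of functions regular away from $\infty$. The basic example is $A=\mathbb F_q[T]$.

Fix a maximal ideal $\mathfrak p\subset A$ of degree $d$ and an algebraic closure $k$ of $A/\mathfrak p$. Put $R=k\{\tau\}$, where $\tau a=a^q\tau$, and write $\deg$ for the $\tau$-degree. Dimensions are over $\mathbb F_q$ unless stated otherwise.

Throughout, $\phi,\psi:A\to R$ are supersingular Drinfeld modules of rank $r\ge2$. Supersingular means that there is no nonzero $\mathfrak p$-torsion point in $k$. For $s\in\mathbb Z$ put
$$M_s(\phi,\psi)=\{u\in\operatorname{Hom}(\phi,\psi):\deg u\le s\},$$
which is zero for $s<0$. Define
$$c=r^2g+\frac{r(r-1)(d-1)}2,\qquad \kappa=2rg+(r-1)(d-1)-2 .$$

Let $\mathfrak q_1,\dots,\mathfrak q_\ell\ne\mathfrak p$ be distinct maximal ideals of degree $m$, and put $N=m\ell r$. After choosing bases, restriction to the $\mathfrak q_i$-torsion gives a map
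$$\rho:\operatorname{Hom}(\phi,\psi)\longrightarrow\bigoplus_{i=1}^{\ell}\operatorname{Hom}_A(\phi[\mathfrak q_i],\psi[\mathfrak q_i])\cong\mathcal M:=\operatorname{Mat}_r(\mathbb F_{q^m})^\ell .$$
The sum-rank weight on $\mathcal M$ is $\operatorname{wt}(E)=\sum_i\operatorname{rk}E_i$. For $1\le t\le\ell r$ we study the code
$$\mathcal C_t=\rho\bigl(M_{mt-1}(\phi,\psi)\bigr).$$

### 1.2. Previous results

**Dimension.** For $A=\mathbb F_q[T]$, Micheli and Papikian [MP, Theorem 1.1] proved that
$$\dim M_s(\phi,\psi)=r(s+1)-c\qquad\text{for } s\ge r^2(r-1)(d-1)/2.$$
They conjectured that $s\ge(r-1)(d-1)-1$ suffices [MP, Conjecture 3.10]. They proved this for $r=2$ by automorphic methods and checked it for one explicit family. They also restated it as a cohomology vanishing problem.

The main construction of Giannoni, Micheli and Papikian [GMP] treats $A=\mathbb F_q[T]$, with $\phi=\psi$ or $\ell=1$. It gives $\dim\mathcal C_t=mrt-c$ and $d_{SR}(\mathcal C_t)\ge\ell r-t+1$, provided that $mt-1\ge r^2(r-1)(d-1)/2$.

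**Decoding.** The decoder of [GMP] reaches the radius $\lfloor(\ell r-t)/2\rfloor$ in characteristic $(T)$. In general its explicit guarantee for radius $\epsilon$ requires
$$m(2\epsilon+t)+\lfloor(r-1)(d-1)/2\rfloor\le m\ell r$$
and a further stable-range condition. It also assumes that bases and restriction matrices are supplied.

For the linearized algebraic geometry (LAG) codes of Berardini and Caruso [BC], Berardini, Caruso and Drain [BCD] correct $\lfloor(d^*-g_{\mathbb D}-1)/2\rfloor$ errors. Here $d^*$ is the designed distance and $g_{\mathbb D}$ is the genus of the underlying division algebra.

**Long codes.** Let $A(q)>0$ be Ihara's constant; it equals $\sqrt q-1$ for square $q$ [St, Chapter 7]. For square $q$, [BC] gives long codes with $r\times r$ blocks whose gap to the Singleton bound is about $(2-1/r)/\sqrt q$. Beelen, Berardini, Gruica and Montanucci [BBGM] obtain Singleton defect at most $rg$ on maximal function fields. They also improve the asymptotic bound using explicit towers, for square and nonsquare $q$.

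The parameter estimates in both papers have defect at least $r(g-1)+1$. They therefore cannot give a rate above the Tsfasman–Vlăduţ–Zink (TVZ) line $1-\delta-1/A(q)$ at relative distance $\delta$. The Gilbert–Varshamov bound and concatenation [LCLC] do better than this line in some ranges.

### 1.3. New results

**Theorem A (duality).** *For each $\psi$ there is a supersingular module $\psi^*$ of rank $r$ such that, for all $\phi$ and all $s\in\mathbb Z$,*
$$\dim M_s(\phi,\psi)=r(s+1)-c+\dim M_{\kappa-s}(\psi^*,\phi).$$
*In particular, $\dim M_s(\phi,\psi)=r(s+1)-c$ for all $s>\kappa$. At $s=\kappa$ this equality fails exactly when $\phi\cong\psi^*$. For $A=\mathbb F_q[T]$ one can take the Frobenius twist $\psi^*=\tau^d\psi\tau^{-d}$.*

For $g=0$ we have $\kappa+1=(r-1)(d-1)-1$. So Theorem A proves the Micheli–Papikian conjecture, and shows that its threshold is sharp for every $q$, $r$ and $\mathfrak p$.

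**Theorem B (parameters).** *For every $1\le t\le\ell r$, the map $\rho$ is injective on $M_{mt-1}(\phi,\psi)$, and:*

1. *$\dim\mathcal C_t=mrt-c+\dim M_{\kappa+1-mt}(\psi^*,\phi)$. This equals $mrt-c$ whenever $mt\ge2rg+(r-1)(d-1)$.*
2. *Every nonzero codeword has weight at least $\ell r-t+1$. This is the exact minimum distance if $c<mr$.*
3. *If $d=m=1$, then $\psi$ can be chosen so that $\mathcal C_t$ is an $\mathbb F_{q^r}$-linear code of length $\ell r$ and $\mathbb F_{q^r}$-dimension at least $t-rg$. One may take $\ell=\#X(\mathbb F_q)-2$ on any curve with at least three rational points.*

For example, when $g=0$, $r=4$ and $d=3$, the condition $mt\ge49$ of [GMP] becomes $mt\ge6$.

**Theorem C (decoding).** *Given a precomputed table of polynomial size, a deterministic algorithm corrects every error of weight at most $\lfloor(\ell r-t)/2\rfloor$ in $\mathcal C_t$. It uses $\operatorname{poly}(N,g,d)$ operations in $\mathbb F_q$.*

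*For $A=\mathbb F_q[T]$, the table and a generator matrix can be computed, for suitable torsion bases, in Las Vegas time $\operatorname{poly}(N,d,\log q)$. The input is the $\mathfrak q_i$ together with $\phi_T$ and $\psi_T$, normalized to be monic.*

Corollary 6 applies the same decoder to LAG codes with a suitable rational place. It raises their decoding radius to $\lfloor(d^*-1)/2\rfloor$.

A code $\mathcal C\subseteq\operatorname{Mat}_r(\mathbb F_q)^\ell$ has rate $\log_q|\mathcal C|/(\ell r^2)$ and relative distance $d_{SR}(\mathcal C)/(\ell r)$. Put
$$\Xi=\sum_{M\in\operatorname{Mat}_r(\mathbb F_q)}q^{-4r\operatorname{rk}M}\ \ge\ 1+\frac{(q^r-1)^2}{(q-1)q^{4r}}\ >\ 1 .$$

**Theorem D (long codes).** *Fix any $q$, any $r\ge2$ and $0<\delta<1$. There are codes in $\operatorname{Mat}_r(\mathbb F_q)^\ell$, with $\ell\to\infty$ and relative distance at least $\delta$, whose asymptotic rate is at least*
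$$1-\delta-\frac1{A(q)}+\frac{\log_q\Xi}{r^2}.$$
*Without the last term, the bound is attained by $\mathbb F_{q^r}$-linear codes to which Theorem C applies.*

The last term is small, and the codes attaining it are obtained by averaging. For the linear statement we claim no priority in the cases covered by the towers of [BBGM]; our construction needs no special property of the curves. In positive genus we make no claim about the cost of computing the decoding table.

**Sources of the methods.** Riemann–Roch for division algebras goes back to Witt [Wi]; see [BCD] for an explicit version. We combine Serre duality with Gekeler's description of supersingular modules by ideals.

The decoder is a noncommutative form of majority voting [FR, Du], in the interpolation style of [LBO]. Majority voting was used for rank-metric Reed–Muller codes in [CP]. Here the votes are subspaces, and candidates for the winner are found by the interpolation method of Koetter and Kschischang [KK]. The gain in Theorem D adapts Xing's argument for the Hamming metric [Xi].

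## 2. Ideals and isogenies

Fix $\psi$, and put $\Lambda=\operatorname{End}(\psi)$ and $D=\Lambda\otimes_AF$. We view $D$ inside the skew field of fractions $k(\tau)$ of $R$, and extend $\deg$ to $k(\tau)$. Recall that $\psi[\mathfrak a]\cong(A/\mathfrak a)^r$ for ideals $\mathfrak a$ prime to $\mathfrak p$. We use the following published results.

**(G)** [Ge, Theorem 4.3] The algebra $D$ is a central division algebra of dimension $r^2$ over $F$. Its invariants are $1/r$ at $\mathfrak p$, $-1/r$ at $\infty$, and $0$ elsewhere. The ring $\Lambda$ is a maximal $A$-order.

For a nonzero left ideal $I\subseteq\Lambda$, let $f_I$ be the monic generator of the left ideal $RI$, and put $\psi^I=f_I\psi f_I^{-1}$. Then $I\mapsto\psi^I$ induces a bijection from left ideal classes to isomorphism classes of supersingular modules of rank $r$ over $k$.

**(L)** [Re, §§12–14, 17] For a place $P$ put $w_P=v_P\circ\operatorname{Nrd}$ on the completion $D_P$. For $P\ne\infty$ let $\Lambda_P$ be the completion of $\Lambda$, and let $\Lambda_\infty$ be the maximal order of $D_\infty$. Let $\Lambda_P^\#$ be the dual of $\Lambda_P$ under the pairing $\operatorname{Trd}(xy)$.

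- If $P\notin\{\mathfrak p,\infty\}$, then $\Lambda_P\cong\operatorname{Mat}_r(A_P)$ and $\Lambda_P^\#=\Lambda_P$.
- If $P\in\{\mathfrak p,\infty\}$, then $w_P$ is the normalized valuation of the division algebra $D_P$, with valuation ring $\Lambda_P$. Writing $\mathfrak P_P$ for the maximal ideal, $\Lambda_P^\#=\mathfrak P_P^{1-r}$.
- Every full left ideal of $\Lambda_P$ has the form $\Lambda_P\xi$, and $\dim\Lambda_P/\Lambda_P\xi=r\,w_P(\xi)\deg P$.

For a nonzero left ideal $I\subseteq\Lambda$ with $I_P=\Lambda_P\xi_P$, define
$$\deg I=\sum_{P\ne\infty}w_P(\xi_P)\deg P=\frac1r\dim\Lambda/I .$$

**Lemma 1.** *For $x\in D^\times$ we have $\deg x=-w_\infty(x)=\sum_{P\ne\infty}w_P(x)\deg P$.*

*Proof.* Both $-\deg/r$ and $w_\infty/r$ are valuations on the field $F(x)$ extending $v_\infty$. Since $F(x)\otimes_FF_\infty\subseteq D_\infty$ is a field, there is only one such extension. The second equality is the product formula for $\operatorname{Nrd}x$. ∎

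**Lemma 2.** *Let $I,J\subseteq\Lambda$ be nonzero left ideals. Then $\deg f_I=\deg I$. Moreover, for every $s\in\mathbb Z$, the map $y\mapsto f_Iyf_J^{-1}$ is an isomorphism*
$$\{y\in D:\ Iy\subseteq J,\ \deg y\le s+\deg J-\deg I\}\ \xrightarrow{\ \sim\ }\ M_s(\psi^J,\psi^I).\tag{1}$$

*Proof.* *The degree of $f_I$.* Suppose $x\in D^\times$ and $Ix\subseteq\Lambda$. Then $Rf_{Ix}=Rf_Ix$. By Lemma 1, replacing $I$ by $Ix$ adds $\deg x$ to both $\deg f_I$ and $\deg I$.

The lattice $\{x:Ix\subseteq\Lambda\}$ has completion $\xi_{\mathfrak p}^{-1}\Lambda_{\mathfrak p}$ at $\mathfrak p$. So we can choose $x$ in it with $w_{\mathfrak p}(x)=-w_{\mathfrak p}(\xi_{\mathfrak p})$. We may therefore assume $I_{\mathfrak p}=\Lambda_{\mathfrak p}$. Then $\psi_a\in I$ for some $a\in A\setminus\mathfrak p$.

Since $\psi_a$ is separable, an endomorphism killing $\psi[a]$ equals $y\psi_a$ with $y\in R$, and $y$ commutes with $\psi(A)$. Hence restriction
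$$\Lambda/a\Lambda\longrightarrow\operatorname{End}_A(\psi[a])\cong\operatorname{Mat}_r(A/a)$$
is injective. It is bijective by counting dimensions.

By (L) and the Chinese remainder theorem, the left ideal $I/a\Lambda$ is generated by one matrix $\xi$. The polynomial $f_I$ right-divides $\psi_a$, so it is separable. Its roots are the common roots of $I$, which form $\ker\xi$. Thus $\deg f_I=\dim\ker\xi$.

The ring $A/a$ is a product of quotients of discrete valuation rings, so $\xi$ has a Smith normal form $\operatorname{diag}(b_1,\dots,b_r)$. It follows that
$$\dim\ker\xi=\sum_j\dim A/(a,b_j)=\frac1r\dim\Lambda/I=\deg I.$$

*The isomorphism.* The left ideal $J'=\Lambda\cap Rf_J$ contains $J$ and satisfies $f_{J'}=f_J$. By the first part $\deg J'=\deg J$. Hence $\Lambda\cap Rf_J=J$.

Let $u\in\operatorname{Hom}(\psi^J,\psi^I)$ and put $y=f_I^{-1}uf_J$. For $x\in I$, the element $xy=(xf_I^{-1})uf_J$ lies in $Rf_J$ and commutes with $\psi(A)$. So it lies in $J$. This shows that $y\in D$ and $Iy\subseteq J$.

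Conversely, if $y\in D$ and $Iy\subseteq J$, then $Rf_Iy=RIy\subseteq Rf_J$. So $u=f_Iyf_J^{-1}$ lies in $R$, and it is a morphism $\psi^J\to\psi^I$. Finally, $\deg u=\deg I+\deg y-\deg J$. ∎

## 3. Duality and the parameters of the codes

### 3.1. Proof of Theorem A

By (G) we may assume $\phi=\psi^I$. Put $n=s+\deg I$. Let $\mathcal E$ be the vector bundle of rank $r^2$ on $X$ with generic fibre $D$ and completed stalks
$$\mathcal E_P=I_P\quad(P\ne\infty),\qquad\mathcal E_\infty=\mathfrak P_\infty^{-n}.$$
Lemma 1, and Lemma 2 applied to the pair $(\Lambda,I)$, give
$$H^0(X,\mathcal E)=\{x\in I:\deg x\le n\}\cong M_s(\phi,\psi).\tag{2}$$

*The Euler characteristic.* Let $\mathcal D$ be the bundle with stalks $\Lambda_P$ at all places. The reduced trace identifies $\mathcal D^\vee$ with the bundle with stalks $\Lambda_P^\#$. By (L),
$$-2\deg\mathcal D=\deg\mathcal D^\vee-\deg\mathcal D=r(r-1)(d+1).$$
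Comparing stalks gives $\deg\mathcal E=\deg\mathcal D+rn-r\deg I=\deg\mathcal D+rs$. By Riemann–Roch for vector bundles,
$$\chi(\mathcal E)=rs-\frac{r(r-1)(d+1)}2+r^2(1-g)=r(s+1)-c.\tag{3}$$

*The module $\psi^*$.* Choose a canonical divisor $W=\sum W_PP$ with $W_{\mathfrak p}\le-1$ and $W_P\le0$ for all $P\ne\infty$. To obtain one, subtract the divisor of a suitable element of $A$ from any canonical divisor.

Let $\pi_P$ be a uniformizer of $F_P$. The lattices $\pi_P^{-W_P}\Lambda_P^\#\subseteq\Lambda_P$, for $P\ne\infty$, are the completions of an ideal $J\subseteq\Lambda$. Its degree is
$$\deg J=-r\,(2g-2-W_\infty)-(r-1)d.\tag{4}$$
Put $\psi^*=\psi^J$. This module depends on neither $\phi$ nor $s$.

*Serre duality.* We have $\dim H^1(X,\mathcal E)=\dim H^0(X,\mathcal E^\vee(W))$. Under the trace pairing, the latter space consists of those $y\in D$ with
$$v_P(\operatorname{Trd}(xy))\ge-W_P\qquad\text{for all } P \text{ and all } x\in\mathcal E_P .$$
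Because $\Lambda_P\mathcal E_P=\mathcal E_P$, this is equivalent to $\mathcal E_P\,y\subseteq\pi_P^{-W_P}\Lambda_P^\#$ for all $P$.

The conditions at the places $P\ne\infty$ say that $Iy\subseteq J$. The condition at $\infty$ says that $w_\infty(y)-n\ge-rW_\infty+1-r$. Note that $\kappa=r(2g-2)+(r-1)(d+1)$. By Lemma 1 and (4), the condition at $\infty$ therefore reads
$$\deg y\le rW_\infty+r-1-n=(\kappa-s)+\deg J-\deg I .$$
Lemma 2 now gives $H^0(X,\mathcal E^\vee(W))\cong M_{\kappa-s}(\psi^*,\phi)$. Together with (2) and (3), this proves the formula.

The correction term vanishes for $s>\kappa$. For $s=\kappa$ it is $\dim M_0(\psi^*,\phi)$, which is nonzero exactly when $\psi^*\cong\phi$.

Finally, let $A=\mathbb F_q[T]$ and take $W=-\mathfrak p+(d-2)\infty$. Then $J$ contains $\mathfrak p$ and has degree $d$. So $f_J$ is a monic right divisor of degree $d$ of $\psi_{\mathfrak p}\in k^\times\tau^{rd}$. This forces $f_J=\tau^d$. ∎

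### 3.2. Proof of Theorem B

We count roots as in [GMP]. Let $0\ne u\in M_{mt-1}(\phi,\psi)$. The sum of the $\phi[\mathfrak q_i]$ inside $k$ is direct, and the kernel of $u$ on it has dimension $m(\ell r-\operatorname{wt}\rho(u))$. This dimension is at most $\deg u<mt$. Hence $\operatorname{wt}\rho(u)\ge\ell r-t+1>0$. In particular $\rho$ is injective, and part 1 follows from Theorem A.

If $c<mr$, then $\dim\mathcal C_t>mr(t-1)$. The Singleton bound $\dim\mathcal C_t\le mr(\ell r-d_{SR}+1)$ then gives $d_{SR}\le\ell r-t+1$. This proves part 2.

For part 3, put $K=\mathbb F_{q^r}\subset k$ and $A'=A\otimes_{\mathbb F_q}K$. Since $d=1$, the ideal $\mathfrak pA'$ is maximal. There is a rank-one Drinfeld module $A'\to k\{\tau^r\}$ of characteristic $\mathfrak pA'$, obtained by reducing a Hayes module [Go, Chapter 7].

Let $\psi$ be its restriction to $A$. Then $\psi$ has rank $r$. It is supersingular, because a rank-one module has no nonzero torsion points at its characteristic. Also $K\subseteq\operatorname{End}(\psi)$.

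Thus $M_s(\phi,\psi)$ is a left $K$-vector space, and each $\psi[\mathfrak q_i]$ is a $K$-line. Identifying these lines with $K$ makes $\rho$ a $K$-linear map into $K^{\ell r}$. Since $c=r^2g$, part 1 gives $\dim_K\mathcal C_t\ge t-rg$. Every rational place other than $\infty$ and $\mathfrak p$ can be used as a $\mathfrak q_i$. ∎

The decoder needs one more consequence of Theorem A.

**Lemma 3.** *If $n>N+\kappa$, then $\rho(M_n(\phi,\psi))=\mathcal M$.*

*Proof.* Let $f:\phi\to\phi'$ be the separable isogeny with kernel $\bigoplus_i\phi[\mathfrak q_i]$. It has degree $N$, and $\phi'$ is supersingular. The kernel of $\rho$ on $M_n(\phi,\psi)$ is $M_{n-N}(\phi',\psi)f$. By Theorem A, the image has dimension $rN=\dim\mathcal M$. ∎

## 4. Decoding

Put $K=\mathbb F_{q^r}$. For $a\in K$ let $\lambda_a=\{(x,ax):x\in K\}\subset K^2$.

### 4.1. Finding a majority line

**Lemma 4.** *Let $U\subseteq K^2$ be an $\mathbb F_q$-subspace. Suppose $\dim(U\cap\lambda_a)>\frac12\dim U$ for some $a\in K$. Then $a$ can be computed from $U$ with $\operatorname{poly}(r)$ operations in $\mathbb F_q$.*

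*Proof.* Put $\mu=\lfloor\frac12\dim U\rfloor$. We look for $P=\sum_{i\le\mu}P_i\tau^i$ and $Q=\sum_{i\le\mu}Q_i\tau^i$ in $K\{\tau\}$, not both zero, with
$$P(x)=Q(y)\qquad\text{for all }(x,y)\in U.$$
It suffices to impose this on a basis of $U$. That gives $\dim U$ homogeneous $K$-linear equations in $2\mu+2>\dim U$ unknowns, so a solution exists.

The linearized polynomial $P(x)-Q(ax)$ has $\tau$-degree at most $\mu$ and vanishes on a space of dimension at least $\mu+1$. It is therefore zero, so $P_i=Q_ia^{q^i}$ for all $i$. In particular some $Q_i$ is nonzero, and this determines $a$. ∎

We regard the Frobenius matrix of $K$ as part of the description of $K$.

### 4.2. A general decoder

Let $B$ be an $\mathbb F_q$-algebra and $H$ a left $B$-module. Suppose they have increasing filtrations by subspaces $B_j$ and $H_j$, zero for $j<0$, with $B_iH_j\subseteq H_{i+j}$. Assume the following.

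- **(D1)** There are linear maps $\rho:B\to\mathcal M$ and $\rho:H\to\mathcal M$ with $\rho(vu)=\rho(v)\rho(u)$ for $v\in B$ and $u\in H$.
- **(D2)** There are linear maps $[\,\cdot\,]_j:B_j\to K$ and $[\,\cdot\,]_j:H_j\to K$ with kernels $B_{j-1}$ and $H_{j-1}$. For some $\theta\in\operatorname{Gal}(K/\mathbb F_q)$ they satisfy
$$[vu]_{i+j}=[v]_i\,\theta^i([u]_j)\qquad(v\in B_i,\ u\in H_j).$$
- **(D3)** For some $n\ge0$ we have $\rho(H_n)=\mathcal M$ and $\dim H_n<\dim B_n+r$.

Choose bases of $B_n$ and $H_{n+N}$ adapted to the filtrations. The *table* records $\theta$ and, for each basis element, its filtration level $j$, its value under $[\,\cdot\,]_j$, and its image under $\rho$. By (D2), each filtration step adds at most $r$ to the dimension. So the table has size $\operatorname{poly}(N,n)$.

**Proposition 5.** *Let $Y=\rho(u)+E$, where $u\in H_s$ and $2m\operatorname{wt}(E)+s<N$. Then the coordinates of $u$ can be computed from $Y$ and the table with $\operatorname{poly}(N,n)$ operations in $\mathbb F_q$.*

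*Proof.* Put $e=m\operatorname{wt}(E)$. Suppose we know that $u\in H_h$, where $0\le h\le s$. We show how to find $a=[u]_h$.

This suffices. Knowing $a$, choose $u_h\in H_h$ with $[u_h]_h=a$. Replace $Y$ by $Y-\rho(u_h)$ and $u$ by $u-u_h\in H_{h-1}$, and repeat. Starting at $h=s$, this recovers the message as $u_s+\dots+u_0$.

For $j\le n$ define
$$S_j=\{(v,z)\in B_j\times H_{j+h}:\ \rho(v)Y=\rho(z)\}.$$
Let $U_j\subseteq K^2$ be the image of $S_j$ under
$$(v,z)\longmapsto\bigl(\theta^{-j}([v]_j),\ \theta^{-j}([z]_{j+h})\bigr).$$
These spaces are computable by linear algebra. Define the score of $b\in K$ by
$$\sigma(b)=\sum_{j=-h}^{n}\dim(U_j\cap\lambda_b).$$

*The total number of votes.* The map $S_j\to U_j$ has kernel $S_{j-1}$, and $S_{-h-1}=0$. By (D3), the map $(v,z)\mapsto\rho(v)Y-\rho(z)$ from $B_n\times H_{n+h}$ to $\mathcal M$ is onto. Hence
$$\Sigma:=\sum_{j=-h}^n\dim U_j=\dim S_n=\dim B_n+\dim H_{n+h}-rN .$$
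By (D2) and (D3),
$$\Sigma<2\dim B_n+r(h+1-N).\tag{5}$$

*The correct votes.* Let $L_j=\{v\in B_j:\rho(v)E=0\}$. The equations $\rho(v)E=0$ impose at most $\sum_imr\operatorname{rk}E_i=re$ linear conditions over $\mathbb F_q$. So $\dim L_n\ge\dim B_n-re$.

For $v\in L_j$, the pair $(v,vu)$ lies in $S_j$ by (D1). By (D2), its image in $U_j$ is $(x,ax)$ with $x=\theta^{-j}([v]_j)$. Thus $L_j/L_{j-1}$ embeds in $U_j\cap\lambda_a$. Summing over $j$ gives
$$\sigma(a)\ge\dim B_n-re.\tag{6}$$

*The majority.* From (5) and (6),
$$2\sigma(a)-\Sigma>r(N-h-2e-1)\ge0 .$$
If $b\ne a$, then $\lambda_a\cap\lambda_b=0$, so $\sigma(a)+\sigma(b)\le\Sigma$. Hence $a$ is the only element of $K$ with score greater than $\Sigma/2$.

Since $\sigma(a)>\Sigma/2$, some $j$ satisfies $\dim(U_j\cap\lambda_a)>\frac12\dim U_j$. Run the procedure of Lemma 4 on every $U_j$, discarding any run in which $Q=0$. This gives at most $n+h+1$ candidates, one of which is $a$. Computing their scores identifies it. ∎

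### 4.3. Proof of Theorem C

Choose $\varpi\in F$ with $v_\infty(\varpi)=-1$. Extend $\phi$ and $\psi$ to maps $F\to k(\tau)\subset k((\tau^{-1}))$. Then $\phi_\varpi$ and $\psi_\varpi$ have degree $r$.

Conjugation by $\beta\in k^\times$ multiplies the leading coefficient of such an element by $\beta^{1-q^r}$. After replacing $\phi$ and $\psi$ by isomorphic modules, we may therefore assume both leading coefficients are $1$. Transporting the torsion bases along these isomorphisms leaves the code unchanged.

Let $0\ne u\in\operatorname{Hom}(\phi,\psi)$ have leading coefficient $b$. The identity $u\phi_\varpi=\psi_\varpi u$ gives $b=b^{q^r}$, so $b\in K$. The same holds in $\operatorname{End}(\psi)$.

Take $B_j=M_j(\psi,\psi)$ and $H_j=M_j(\phi,\psi)$. Let $[\,\cdot\,]_j$ be the coefficient of $\tau^j$, and let $\theta(x)=x^q$. Then (D1) and (D2) hold. Theorem A and Lemma 3 give (D3) with $n=N+\kappa+1$.

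If $s=mt-1$ and $2\operatorname{wt}(E)\le\ell r-t$, then $2m\operatorname{wt}(E)+s\le N-1$. Proposition 5 proves the first assertion.

*Computing the table for $A=\mathbb F_q[T]$.* Take $\varpi=T$, so that $\phi_T$ and $\psi_T$ are monic. Then $\phi_{\mathfrak p}=\psi_{\mathfrak p}=\tau^{rd}$ for the monic generator of $\mathfrak p$. As observed in [MP], all morphisms, including $\phi_T$ and $\psi_T$, then commute with $\tau^{rd}$. So they have coefficients in $\mathbb F_{q^{rd}}$.

Thus $H_j$ is the kernel of the $\mathbb F_q$-linear map $u\mapsto u\phi_T-\psi_Tu$ on a space of dimension $rd(j+1)$, and similarly for $B_j$ (compare [We]). Linear algebra gives the adapted bases and their leading coefficients.

It remains to find the matrices without computing torsion points. Fix $\mathfrak q=\mathfrak q_i$, and put
$$\bar B=\operatorname{End}_A(\psi[\mathfrak q]),\qquad\bar H=\operatorname{Hom}_A(\phi[\mathfrak q],\psi[\mathfrak q]).$$
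By Lemma 3, $\bar B$ is represented by the remainders of $B_n$ under right division by $\psi_{\mathfrak q}$. Likewise $\bar H$ is represented by the remainders of $H_n$ under right division by $\phi_{\mathfrak q}$. So we can compute the algebra structure of $\bar B$ and its action on $\bar H$.

Rónyai's Las Vegas polynomial-time algorithm [Ró] finds an $A/\mathfrak q$-algebra isomorphism $\bar B\cong\operatorname{Mat}_r(A/\mathfrak q)$. By Skolem–Noether, its matrix units $e_{ab}$ come from a basis of $\psi[\mathfrak q]$.

Choose an $A/\mathfrak q$-basis $h_1,\dots,h_r$ of $e_{11}\bar H$. Viewed as linear forms on $\phi[\mathfrak q]$, the $h_b$ determine a dual basis of $\phi[\mathfrak q]$. In these two bases, the elements $e_{a1}h_b$ are the matrix units of $\bar H$. Expanding remainders in matrix units gives the rest of the table, which includes a generator matrix of $\mathcal C_t$. ∎

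### 4.4. Linearized algebraic geometry codes

In this subsection we use the notation of [BCD], over the constant field $\mathbb F_q$. There $\mathbb L/F$ is a cyclic extension of degree $r$, and $\mathbb D=\bigoplus_{i<r}\mathbb LT^i$ is a cyclic division algebra with $T^r=x\in F^\times$. A LAG code is the evaluation of a Riemann–Roch space $\Lambda_{\mathbb D}(G)$ at $\ell$ admissible unramified rational places. Its designed distance is $d^*=\ell r-\deg G$.

We use three facts from the Riemann–Roch theory of [BCD, §1].

- $\Lambda_{\mathbb D}(G)=0$ if $\deg G<0$.
- $\dim\Lambda_{\mathbb D}(G)=r(\deg G+1-g_{\mathbb D})$ if $\deg G>2g_{\mathbb D}-2$.
- The kernel of evaluation is the Riemann–Roch space of a divisor of degree $\deg G-\ell r$.

**Corollary 6.** *Suppose that some rational place $\infty$, not used for evaluation, is inert in $\mathbb L$ and has $v_\infty(x)$ prime to $r$. Given the table, every error of weight less than $d^*/2$ can be corrected with $\operatorname{poly}(\ell,r,g_{\mathbb D})$ operations in $\mathbb F_q$.*

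*Proof.* Let $Q$ be the place of $\mathbb L$ above $\infty$. Then $Q/r$ is a divisor of $\mathbb D$ of degree one. The hypothesis makes $\mathbb D_\infty$ a division algebra with residue field $K$. The function $\omega_Q$ that defines the Riemann–Roch condition at $Q$ is its valuation, because the terms of $\sum_iy_iT^i$ have valuations that are distinct modulo $\mathbb Z$.

Put $s=\lfloor\deg G\rfloor$, and define
$$B_j=\Lambda_{\mathbb D}(jQ/r),\qquad H_j=\Lambda_{\mathbb D}\bigl(G+(j-s)Q/r\bigr).$$
These spaces vanish for $j<0$, and their definition gives $H_jB_i\subseteq H_{i+j}$. Pass to the opposite algebra and transpose all matrices. Then (D1) holds with $m=1$.

In the opposite algebra, choose a uniformizer $\Pi$ at $\infty$. Put $j_0=rG_Q-s$, where $G_Q$ is the coefficient of $Q$ in $G$. For $v\in B_j$ and $u\in H_j$, let $[v]_j$ and $[u]_j$ be the residues of $v\Pi^j$ and $u\Pi^{j+j_0}$. Then (D2) holds, with $\theta$ induced by $y\mapsto\Pi^{-1}y\Pi$.

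Take the least integer $n\ge0$ with $n>\ell r+2g_{\mathbb D}-2$. The facts above give $\dim\rho(H_n)=\ell r^2$ and $\dim H_n-\dim B_n=r(\deg G-s)<r$. This is (D3). Since $d^*\le\ell r-s$, Proposition 5 applies. ∎

## 5. Long codes: proof of Theorem D

Choose curves with $g\to\infty$ and $\#X(\mathbb F_q)/g\to A(q)$. On each, take two rational places as $\infty$ and $\mathfrak p$, and the other $\ell$ rational places as the $\mathfrak q_i$. Then $d=m=1$, $c=r^2g$ and $g/\ell\to1/A(q)$. Take $\phi=\psi$ as in Theorem B(3), and put $\Delta=\lceil\delta\ell r\rceil$.

**Linear codes.** With $t=\ell r-\Delta+1$, the code $\mathcal C_t$ is $\mathbb F_{q^r}$-linear and has distance at least $\Delta$. Its rate is at least $(t-rg)/(\ell r)$, which tends to $1-\delta-1/A(q)$.

**The improvement.** We use the torsion of level $\mathfrak q_i^2$. Identify $A/\mathfrak q_i^2$ with $\mathbb F_q[\varepsilon]/(\varepsilon^2)$, and choose a basis of $\psi[\mathfrak q_i^2]$ over this ring. An endomorphism $u$ acts by a matrix $u_i^{(0)}+\varepsilon u_i^{(1)}$. This defines linear maps $u\mapsto u^{(0)}$ and $u\mapsto u^{(1)}$ into $\mathcal M$.

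As an $\mathbb F_q$-linear map on $\psi[\mathfrak q_i^2]$, the endomorphism $u$ has matrix
$$\begin{pmatrix}u_i^{(0)}&0\\u_i^{(1)}&u_i^{(0)}\end{pmatrix},$$
whose rank is at most $2\operatorname{rk}u_i^{(0)}+\operatorname{rk}u_i^{(1)}$. Counting roots in $\bigoplus_i\psi[\mathfrak q_i^2]$ gives, for $u\ne0$,
$$\deg u\ge2\ell r-2\operatorname{wt}(u^{(0)})-\operatorname{wt}(u^{(1)}).\tag{7}$$

Let $\mathcal S_e\subseteq\mathcal M$ be the set of words of weight exactly $e$. Since $\sum_{e=0}^{\ell r}|\mathcal S_e|q^{-4re}=\Xi^\ell$, we can choose $e$ with
$$|\mathcal S_e|\,q^{-4re}\ge\frac{\Xi^\ell}{\ell r+1}.$$
Put $s=2\ell r-4e-\Delta$. By Theorem A, $\dim M_s(\psi,\psi)\ge r(s+1)-r^2g$.

Averaging over $Z\in\mathcal M$, we find $Z$ such that the set
$$\mathcal U=\{u\in M_s(\psi,\psi):\ u^{(0)}-Z\in\mathcal S_e\}$$
satisfies
$$|\mathcal U|\ \ge\ q^{r(s+1)-r^2g}\,\frac{|\mathcal S_e|}{q^{\ell r^2}}\ \ge\ q^{r(\ell r-\Delta+1)-r^2g}\,\frac{\Xi^\ell}{\ell r+1}.\tag{8}$$

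For distinct $u,u'\in\mathcal U$ we have $\operatorname{wt}((u-u')^{(0)})\le2e$. By (7),
$$\operatorname{wt}\bigl((u-u')^{(1)}\bigr)\ge2\ell r-4e-s=\Delta .$$
So $\{u^{(1)}:u\in\mathcal U\}$ is a code with $|\mathcal U|$ words and distance at least $\Delta$. Take $\log_q$ in (8), divide by $\ell r^2$, and let $\ell\to\infty$. ∎

**Comparison with the Gilbert–Varshamov bound.** Let $q\ge3$ and $0<j<r$. The number of $r\times r$ matrices of rank $j$ is
$$\binom rj_q\prod_{i<j}(q^r-q^i)\ \ge\ q^{j(2r-j)}\Bigl(1+\frac1q\Bigr)\Bigl(1-\frac1{q(q-1)}\Bigr)\ >\ q^{j(2r-j)}.$$
A ball of radius $j\ell$ contains all words whose blocks have rank $j$. Hence at $\delta=j/r$ the Gilbert–Varshamov rate is strictly less than $(1-\delta)^2$.

Both bounds of Theorem D therefore exceed that rate whenever $\delta(1-\delta)\ge1/A(q)$. With $j=\lfloor r/2\rfloor$, this holds for every square $q\ge49$, and also for $q=25$ when $r$ is even. At these parameters the first bound of Theorem D lies strictly above both the Gilbert–Varshamov bound and the TVZ line.
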